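\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pdim}{pdim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Linear resolutions of toric diagonal modules from nerves of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Yang's theorem that the diagonal of a complete simplicial toric
  variety is the sheaf of a Cohen--Macaulay module with a linear resolution.
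  The Betti numbers of Yang's modules are the homology of nerves of convex sets,
  and both the length and the linearity of the resolution follow from the nerve theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Yang \cite{Yan26}, which provides linear
resolutions of length $\dim X$ for the diagonal of a complete simplicial toric variety $X$.
We never construct a resolution. Instead we compute $\Tor$ from the Koszul complex, whose graded
pieces turn out to be the chain complexes of nerves of convex sets in $\RR^{\dim X}$.

Short resolutions of toric diagonals have mostly been obtained from cell complexes.
Bayer, Popescu, and Sturmfels \cite{BPS01} treated the unimodular case with a periodic hyperplane
arrangement, and Anderson \cite{And24} studied shifts of that arrangement.
General constructions appear in \cite{HHL24,FH25,BCHSY25}, while Brown and Erman \cite{BE24} gave a
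short existence proof through Hochster's theorem \cite{Hoc72}.
Before \cite{Yan26}, short linear resolutions were known in Picard rank $2$ \cite{BS22} and under a
Koszul hypothesis \cite{FH25}.

Let $X$ be a complete normal toric variety of dimension $d\geq 1$ over a field $k$, and let
$\nu_1,\ldots,\nu_n$ be the primitive ray generators of its fan. Identify the character lattice with
its image $L\subseteq\ZZ^n$ under $m\mapsto(\langle m,\nu_i\rangle)_i$, and write
$L_\RR\subseteq\RR^n$ for its real span. In the Cox ring $S=k[x_1,\ldots,x_n,y_1,\ldots,y_n]$ of
$X\times X$, the ideal of the diagonal $\Delta$ is
$I_\Delta=\langle x^uy^v-x^vy^u : u,v\in\NN^n,\ u-v\in L\rangle$.
To each $\epsilon\in\RR^n$, Yang attaches the $S$-module\footnote{This is $D^{BC}_\epsilon$ in
\cite{Yan26}. The defining display there has $p$ in the lattice, but the proofs and examples use all
real $p$. That is the intended reading, since all lattice points give the same monomial modulo
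$I_\Delta$.}
\[
  D_\epsilon=S\cdot\left\{\frac{x^{\lceil p-\epsilon\rceil}}{y^{\lceil p-\epsilon\rceil}} : p\in L_\RR\right\}
  \subseteq k[x_1^{\pm},\ldots,x_n^{\pm},y_1^{\pm},\ldots,y_n^{\pm}]/I_\Delta .
\]
As in \cite{Yan26}, we call $\epsilon$ \emph{generic} if the hyperplanes
$\{p\in L_\RR : p_i-\epsilon_i=j\}$, for $1\leq i\leq n$ and $j\in\ZZ$, meet transversely.
This means that for every $p\in L_\RR$, the $\nu_i$ with $p_i-\epsilon_i\in\ZZ$ are linearly
independent.

\begin{theorem}
  \label{thm:main}
  Let $X$ be a complete normal toric variety and let $\epsilon\in\RR^n$.
  \begin{enumerate}
  \item We have $\pdim D_\epsilon=\codim D_\epsilon=\dim X$.
  \item If $\epsilon$ is generic, then the minimal free resolution of $D_\epsilon$ is linear.
  \item If $X$ is simplicial, or if $\epsilon\in[0,1)^n$, then $(D_\epsilon)^\sim\cong\cO_\Delta$.
  \end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{Yan26}, except that both hypotheses in (3) are assumed there, and here
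either one suffices.

The proof in \cite{Yan26} resolves $D_\epsilon$ on a barycentric subdivision of the arrangement,
using the equivariant theory of \cite{BCHSY25}. It then coarsens the cell structure and controls the
differentials with a quiver. Our proof needs none of these steps. A monomial lies in $D_\epsilon$
exactly when a certain convex set is nonempty, so each Betti number is a homology rank of a union of
convex sets in $\RR^d$. Such a union has no homology in degrees at least $d$, which gives the length
bound in (1). For generic $\epsilon$ the union is either convex or a convex set with an affine
subspace removed, which gives (2). Part (3) is a direct computation on affine charts.

Several ingredients come from earlier work. The convex sets we use occur in the proof of
\cite[Proposition~3.6]{Yan26}, where they certify that a cellular complex is exact.
The simplicial description of Koszul homology is standard \cite{MS05}, and the vanishing of homology
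for nerves of convex sets is classical; see \cite{Weg75}. Fl{\o}ystad \cite{Flo08} relates nerves
and Helly's theorem to the projective dimension of monomial ideals. The modules $D_\epsilon$ are close
relatives of conic divisorial ideals, which are Cohen--Macaulay by Hochster's theorem \cite{BG03},
but we do not use that theorem.

The same argument determines the Betti numbers. The count of cells below is analogous to the formulas
of \cite{BPS01} and of Favero and Sapronov \cite{FS24}.

\begin{corollary}
  \label{cor:betti}
  For generic $\epsilon$, the Betti number $\beta_i(D_\epsilon)$ is the number of $L$-orbits of cells
  of codimension $i$ in the arrangement, and
  \[
    \beta_i(D_\epsilon)=\binom{d}{i}\sum_{j_1<\cdots<j_d}\left|\det(\nu_{j_1},\ldots,\nu_{j_d})\right|.
  \]
\end{corollary}

\section{Background}
\label{sec:background}

We first fix notation. Let $G=\ZZ^{2n}/\{(m,-m):m\in L\}$. The Laurent polynomial ring modulo
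$I_\Delta$ is the group algebra $k[G]$, and we call the elements of $G$ \emph{monomials}. We write
them as $w=x^a/y^b$ with $a,b\in\ZZ^n$, where $(a,b)$ is unique up to adding $(m,m)$ for $m\in L$.
The standard degree $\deg w=\sum_i(a_i-b_i)$ is therefore well defined. The ideal $I_\Delta$ is the
kernel of $S\to k[G]$, and $\dim S/I_\Delta=2n-d$ \cite[Theorem~7.3 and Proposition~7.5]{MS05}.
This holds whether or not $\Cl(X)=\ZZ^n/L$ has torsion.

Throughout, $D=D_\epsilon$, and
\[
  A=L_\RR-\epsilon\subseteq\RR^n
\]
is an affine space of dimension $d$. Floors, ceilings, and $\leq$ are taken componentwise, and
$\one=(1,\ldots,1)$. The module $D$ is finitely generated, since $L$ has a bounded fundamental domain
in $A$ and $\lceil q\rceil$ takes finitely many values on a bounded set.

Generic $\epsilon$ are plentiful. Indeed, choose a nonzero integer relation $\sum_{i\in J}c_i\nu_i=0$
for each linearly dependent set $J$ of rays. If $q\in A$ has $q_i\in\ZZ$ for all $i\in J$, then
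$\sum_{i\in J} c_i\epsilon_i=-\sum_{i\in J} c_iq_i\in\ZZ$. So every $\epsilon$ outside a locally finite
union of hyperplanes is generic.

\subsection*{Koszul Homology}

For a set $F$ of variables of $S$, let $z_F$ be their product. For a monomial $w\in D$, define the
simplicial complex
\[
  K_w=\{F : w/z_F\in D\}.
\]
Homology is taken with coefficients in $k$. The empty space and the complex $\{\varnothing\}$ both
count as the sphere of dimension $-1$, with $\widetilde H_{-1}=k$. The next lemma is the usual formula
for Betti numbers; compare \cite[Theorems~1.34 and~9.2]{MS05}.

\begin{lemma}
  \label{lem:koszul}
  If $w\in D$, then $\Tor_i^S(D,k)_w\cong\widetilde H_{i-1}(K_w)$. If $w\notin D$, then
  $\Tor_i^S(D,k)_w=0$.
\end{lemma}
\begin{proof}
  The module $D$ is spanned by monomials, and $\Tor^S(D,k)$ is the homology of the $G$-graded Koszul
  complex $D\otimes_k\bigwedge k^{2n}$. In degree $w$, its $i$th term has basis the elements
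  $(w/z_F)\otimes e_F$ with $|F|=i$ and $w/z_F\in D$. There are none if $w\notin D$. Otherwise the
  Koszul differential on this basis is the simplicial boundary map of $K_w$.
\end{proof}

\subsection*{Nerves of Convex Sets}

The \emph{nerve} of a finite family of sets $(C_j)$ is the simplicial complex whose faces are
$\varnothing$ and the nonempty index sets $F$ with $\bigcap_{j\in F}C_j\neq\varnothing$.
We use two textbook facts from topology.
\begin{itemize}
\item The nerve theorem: the nerve of a finite family of open convex subsets of $\RR^d$ is homotopy
  equivalent to their union \cite[Corollary~4G.3]{Hat02}.
\item An open subset $W$ of $\RR^d$ has $H_i(W)=0$ for $i\geq d$ \cite[Proposition~3.29]{Hat02}.
\end{itemize}
Together they have the following well-known consequence.

\begin{lemma}
  \label{lem:leray}
  If $K$ is the nerve of a finite family of convex subsets of $\RR^d$, then $\widetilde H_i(K)=0$ for
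  $i\geq d$.
\end{lemma}
\begin{proof}
  Choose a point in each nonempty intersection, and replace each set by the convex hull of the chosen
  points it contains. This does not change the nerve. The sets are now compact, so replacing them by
  their open $\delta$-neighborhoods for small $\delta>0$ does not change it either. Now apply the two
  facts above.
\end{proof}

\section{Koszul Complexes as Nerves}
\label{sec:nerves}

We now describe $D$, and then $K_w$, by convex sets. For $a,b\in\ZZ^n$, put
\[
  P(a,b)=\{q\in A : b\leq\lceil q\rceil\leq a\}=\{q\in A : b_i-1<q_i\leq a_i\text{ for all }i\}.
\]

\begin{lemma}
  \label{lem:membership}
  The monomial $x^a/y^b$ lies in $D$ if and only if $P(a,b)\neq\varnothing$.
\end{lemma}
\begin{proof}
  The monomial lies in $D$ exactly when it is a multiple of a generator
  $x^{\lceil q\rceil}/y^{\lceil q\rceil}$ by a monomial of $S$. This says that
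  $b\leq\lceil q\rceil+m\leq a$ for some $q\in A$ and $m\in L$. Since
  $\lceil q\rceil+m=\lceil q+m\rceil$ and $q+m\in A$, we may take $m=0$.
\end{proof}

Given $w=x^a/y^b$, attach a convex subset of $A$ to each of the $2n$ variables:
\[
  P_{x_i}=P(a-e_i,b),\qquad P_{y_i}=P(a,b+e_i).
\]

\begin{proposition}
  \label{prop:nerve}
  For every monomial $w\in D$, the complex $K_w$ is the nerve of the family $(P_z)$.
  Consequently, $\pdim D\leq d$.
\end{proposition}
\begin{proof}
  Let $F$ be a nonempty set of variables. Then $w/z_F=x^{a'}/y^{b'}$, where
  $a'=a-\sum_{x_i\in F}e_i$ and $b'=b+\sum_{y_i\in F}e_i$. Each variable tightens a different one of
  the $2n$ inequalities defining $P(a,b)$, so $\bigcap_{z\in F}P_z=P(a',b')$. By
  Lemma~\ref{lem:membership}, this intersection is nonempty exactly when $F\in K_w$.
  Lemmas~\ref{lem:koszul} and~\ref{lem:leray} now give $\Tor_i^S(D,k)=0$ for $i>d$.
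\end{proof}

\section{The Diagonal and Linearity}
\label{sec:diagonal}

It remains to identify the sheaf of $D$ and to compute the homology of $K_w$ for generic $\epsilon$.
We begin with the sheaf. For a cone $\sigma$ of the fan, we write $i\in\sigma$ to mean
$\nu_i\in\sigma$, and $X_\sigma$ denotes the corresponding affine open subset of $X$.

\begin{proposition}
  \label{prop:sheaf}
  If $X$ is simplicial or $\epsilon\in[0,1)^n$, then $D^\sim\cong\cO_\Delta$.
\end{proposition}
\begin{proof}
  The part of $k[G]$ of degree zero in $\Cl(X\times X)$ has basis $\{x^m:m\in L\}$, and
  $x^my^{m'}=x^{m+m'}$ for $m,m'\in L$. It is thus the coordinate ring $k[L]$ of the torus of $\Delta$,
  with functions on $X\times X$ acting by restriction to $\Delta$. It suffices to show that on each
  chart $X_\sigma\times X_\tau$ the two sheaves have the same sections inside $k[L]$.

  The diagonal meets this chart in $X_{\sigma\cap\tau}$, so the sections of $\cO_\Delta$ are spanned
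  by the $x^m$ with $m_i\geq0$ for all $i\in\sigma\cap\tau$. The sections of $D^\sim$ are the degree
  zero part of $D[f^{-1}]$, where $f=\prod_{i\notin\sigma}x_i\prod_{j\notin\tau}y_j$
  \cite[Proposition~5.3.3]{CLS11}. By Lemma~\ref{lem:membership}, applied to $f^Nx^m$ for large $N$,
  they are spanned by the $x^m$ for which some $q\in A$ satisfies
  \begin{equation}
    \label{eq:chart}
    \lceil q_i\rceil\leq m_i\ \text{ for } i\in\sigma,
    \qquad\qquad
    \lceil q_j\rceil\geq 0\ \text{ for } j\in\tau .
  \end{equation}
  These inequalities force $m_i\geq0$ for $i\in\sigma\cap\tau$.

  Conversely, suppose that $m_i\geq 0$ for $i\in\sigma\cap\tau$. There is a point $q'\in A$ with
  $\lceil q'_i\rceil=0$ for all $i\in\sigma\cap\tau$. If $\epsilon\in[0,1)^n$, take $q'=-\epsilon$.
  If $X$ is simplicial, the rays of $\sigma\cap\tau$ are independent, so we can solve $q'_i=0$ for
  these $i$. By the separation lemma for cones meeting in a common face \cite[Lemma~1.2.13]{CLS11},
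  some $h\in L_\RR$ is zero on the rays of $\sigma\cap\tau$, negative on the other rays of $\sigma$,
  and positive on the other rays of $\tau$. Then $q=q'+th$ satisfies \eqref{eq:chart} for large $t$.
\end{proof}

\subsection*{Linearity for Generic Shifts}

For $a,b\in\ZZ^n$, put
\[
  C(a,b)=\{q\in A : \lfloor q\rfloor+\one=a\text{ and }\lceil q\rceil=b\}.
\]
The nonempty sets of this form are the relatively open cells of the arrangement $\{q_i\in\ZZ\}$ in $A$,
which is the arrangement of the introduction translated by $-\epsilon$.

\begin{proposition}
  \label{prop:linear}
  Let $\epsilon$ be generic and let $w=x^a/y^b$. If $C(a,b)$ is empty, then $\Tor^S_i(D,k)_w=0$ for
  all $i$. Otherwise $C(a,b)$ has codimension $\deg w$, and $\Tor^S_i(D,k)_w$ is $k$ for $i=\deg w$
  and zero for all other $i$.
\end{proposition}
\begin{proof}
  Since $C(a,b)\subseteq P(a,b)$, we may assume that $w\in D$ by Lemmas~\ref{lem:koszul}
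  and~\ref{lem:membership}. We first pass to the open convex sets
  \[
    U(a,b)=\{q\in A : b_i-1<q_i<a_i\text{ for all }i\}\subseteq P(a,b).
  \]
  If $q\in P(a,b)$, then by genericity the coordinates with $q_i=a_i$ are independent functions on
  $A$. Decreasing all of them slightly moves $q$ into $U(a,b)$. Hence, for all $a$ and $b$, the set
  $U(a,b)$ is nonempty exactly when $P(a,b)$ is. In particular $U=U(a,b)$ is nonempty, and as in
  Proposition~\ref{prop:nerve}, the complex $K_w$ is the nerve of the sets
  \[
    U(a-e_i,b)=U\cap\{q_i<a_i-1\}
    \qquad\text{and}\qquad
    U(a,b+e_i)=U\cap\{q_i>b_i\}.
  \]
  Let $W$ be their union. Lemma~\ref{lem:koszul} and the nerve theorem give
  $\Tor_i^S(D,k)_w\cong\widetilde H_{i-1}(W)$. Moreover,
  \begin{equation}
    \label{eq:hole}
    U\setminus W=\{q\in U : a_i-1\leq q_i\leq b_i\text{ for all }i\}=C(a,b).
  \end{equation}
  If $C(a,b)$ is empty, then $W=U$ is contractible and we are done.

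  Otherwise every $a_i-b_i$ is $0$ or $1$, so the set $J=\{i:a_i-b_i=1\}$ has $c=\deg w$ elements.
  For $i\notin J$ the condition in \eqref{eq:hole} holds on all of $U$, and for $i\in J$ it says that
  $q_i=b_i$. Thus
  \[
    C(a,b)=U\cap H\quad\text{and}\quad W=U\setminus H,
    \qquad\text{where } H=\{q\in A:q_i=b_i\text{ for } i\in J\}.
  \]
  The affine subspace $H$ meets $U$, and by genericity it has codimension $c$. Shrinking $U$ radially
  to a small ball around a point of $U\cap H$ shows that $W$ is homotopy equivalent to
  $\RR^d\setminus\RR^{d-c}$, and so to a sphere of dimension $c-1$. Therefore $\widetilde H_{i-1}(W)$
  is $k$ for $i=c$ and zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The module $D\subseteq k[G]$ contains a unit of $k[G]$, so its annihilator is $I_\Delta$ and
  $\codim D=d$. Every nonzero finitely generated graded module satisfies $\codim\leq\pdim$ by the
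  Auslander--Buchsbaum formula, so (1) follows from Proposition~\ref{prop:nerve}.
  For generic $\epsilon$, Proposition~\ref{prop:linear} shows that $\Tor_i^S(D,k)$ is concentrated in
  standard degree $i$, which is (2). Part (3) is Proposition~\ref{prop:sheaf}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:betti}]
  Two cells $C(a,b)$ and $C(a',b')$ give the same monomial exactly when they are $L$-translates, so
  the first claim is Proposition~\ref{prop:linear}. The Hilbert series of $D$ is
  $\sum_{i=0}^d(-1)^i\beta_it^i/(1-t)^{2n}$, and its pole at $t=1$ has order $2n-d$. The numerator is
  then a constant multiple of $(1-t)^d$, so $\beta_i=\binom{d}{i}\beta_d$.

  Finally, $\beta_d$ counts orbits of vertices. By genericity, the integer coordinates of a vertex
  form a set $J=\{j_1,\ldots,j_d\}$ of independent rays. For each such $J$, the projection
  $A\to\RR^J$ is a bijection that identifies the corresponding vertices with $\ZZ^J$. The image of
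  $L$ in $\ZZ^J$ has index $|\det(\nu_{j_1},\ldots,\nu_{j_d})|$, and this is the number of their orbits.
\end{proof}

\begin{example}
  The blowup of $\PP^1\times\PP^1$ at a torus-fixed point has rays $\pm e_1$, $\pm e_2$, and
  $e_1+e_2$. Eight pairs of rays are independent, each with determinant $\pm1$. So for every generic
  $\epsilon$ the minimal free resolution has the form
  \[
    S^8\leftarrow S(-1)^{16}\leftarrow S(-2)^8\leftarrow 0 .
  \]
  This agrees with the Betti table computed for the transverse arrangement pictured in
  \cite[Example~4.5]{Yan26}.
\end{example}

\begin{thebibliography}{BCHSY25}

\bibitem[And24]{And24}
R.~Anderson, \emph{A resolution of the diagonal for smooth projective toric varieties},
arXiv:2403.09653.

\bibitem[BCHSY25]{BCHSY25}
C.~Berkesch, L.~Cranton Heller, G.~G. Smith, and J.~Yang,
\emph{Cellular free resolutions for normalizations of toric ideals}, arXiv:2512.17871.

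\bibitem[BE24]{BE24}
M.~K. Brown and D.~Erman, \emph{A short proof of the Hanlon--Hicks--Lazarev theorem},
arXiv:2303.14319.

\bibitem[BG03]{BG03}
W.~Bruns and J.~Gubeladze, \emph{Divisorial linear algebra of normal semigroup rings},
Algebr. Represent. Theory \textbf{6} (2003), 139--168.

\bibitem[BPS01]{BPS01}
D.~Bayer, S.~Popescu, and B.~Sturmfels, \emph{Syzygies of unimodular Lawrence ideals},
J. Reine Angew. Math. \textbf{534} (2001), 169--186.

\bibitem[BS22]{BS22}
M.~K. Brown and M.~Sayrafi, \emph{A short resolution of the diagonal for smooth projective toric
varieties of Picard rank 2}, arXiv:2208.00562.

\bibitem[CLS11]{CLS11}
D.~A. Cox, J.~B. Little, and H.~K. Schenck, \emph{Toric varieties},
Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem[FH25]{FH25}
D.~Favero and J.~Huang, \emph{Homotopy path algebras}, Selecta Math. (N.S.) \textbf{31} (2025).

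\bibitem[Fl{\o}08]{Flo08}
G.~Fl{\o}ystad, \emph{The colorful Helly theorem and colorful resolutions of ideals},
arXiv:0809.3366.

\bibitem[FS24]{FS24}
D.~Favero and M.~Sapronov, \emph{Line bundle resolutions via the coherent-constructible
correspondence}, arXiv:2411.17873.

\bibitem[Hat02]{Hat02}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[HHL24]{HHL24}
A.~Hanlon, J.~Hicks, and O.~Lazarev, \emph{Resolutions of toric subvarieties by line bundles and
applications}, Forum Math. Pi \textbf{12} (2024).

\bibitem[Hoc72]{Hoc72}
M.~Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and
polytopes}, Ann. of Math. (2) \textbf{96} (1972), 318--337.

\bibitem[MS05]{MS05}
E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra},
Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem[Weg75]{Weg75}
G.~Wegner, \emph{$d$-collapsing and nerves of families of convex sets},
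Arch. Math. (Basel) \textbf{26} (1975), 317--321.

\bibitem[Yan26]{Yan26}
J.~Yang, \emph{Constructing toric diagonal modules with short linear resolutions}, arXiv:2611.27025.

\end{thebibliography}

\end{document}
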